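\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\operatorname{R}}
\newcommand{\nw}{\operatorname{nw}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Forcing a countable network]{A short way to force a countable network
when $\RR(X^\omega)=\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved that a Hausdorff space $X$ satisfies
$\RR(X^\omega)=\omega$ exactly when some c.c.c.\ forcing turns it into a
countable union of 0-dimensional second countable subspaces. We give a short
proof of their theorem, using a poset in which conditions are amalgamated simply
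by uniting finite sets and intersecting open sets.
\end{abstract}

\maketitle

\section{Introduction}

Our notation for cardinal functions is that of \cite{J}; in particular, their
values are infinite. In a generic extension, a space from the ground model
carries the topology that has the old open sets as a base. We need one further
notion, due to Tka\v cenko \cite{Tk}.

\begin{definition}
A subspace $Y$ of $X$ is \emph{weakly separated} if its points $y$ can be given
open neighbourhoods $W_y$ so that no two distinct $y,z\in Y$ satisfy both
$y\in W_z$ and $z\in W_y$. The supremum of the sizes of such subspaces is denoted
by $\RR(X)$.
\end{definition}

A space with a countable network satisfies $\RR(X^\omega)=\omega$, and
Tka\v cenko asked about the converse. Consistently it fails, even for first
countable 0-dimensional spaces \cite[theorem 3.5]{JSS1}. Juh\'asz, Soukup and
Szentmikl\'ossy \cite[theorem 2.1]{JSS2} showed, however, that for Hausdorff
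spaces a strong form of the converse can always be forced by a c.c.c.\ poset. The
purpose of this note is to give a simpler proof of their result, which is theorem
\ref{tm:main} below. For later work on related properties see \cite{HK} and
\cite{DJ}.

The only earlier proof of the full theorem known to us is the original one. Its
conditions assign labels to points and to open sets. They promise that certain
points avoid the boundaries of certain open sets, and that open sets with the same
label have the same trace on one of the future subspaces. To amalgamate two
conditions one passes to a $\Delta$-system of isomorphic ``twins'' and verifies
these promises across the pair.

We approximate each future clopen set, and also its complement, by a finite set
from inside and by an open set from outside. The open sets are \emph{allowed to
shrink}. Thus there are no labels to match and no boundaries to avoid, and the
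$\Delta$-system, the twins and the separate treatment of isolated points all
disappear. The subspaces are produced as an increasing sequence, which allows the
$i$-th entry of a condition to serve the first $i+1$ of them at once.

Two ideas are retained from \cite{JSS2}: the chain condition is obtained by
reading a condition as a point of some $X^k$ together with a neighbourhood, and
the density argument separates one point from finitely many others. Forcing a
bare network with finite sets of points lying in each other's neighbourhoods is
an idea that we regard as folklore. Our requirement that a point, once used, must
appear in all later entries is a promise of the kind familiar from almost disjoint
forcing \cite{MS}.

Section \ref{sc:main} contains the proof, which uses only the basic facts of
forcing. Section \ref{sc:sharp} is not needed for it and locates the role of the
Hausdorff property.

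\section{The main result}\label{sc:main}

\begin{theorem}[Juh\'asz, Soukup, Szentmikl\'ossy]\label{tm:main}
For every Hausdorff space $X$, these three statements are equivalent:
\begin{enumerate}
\item $\RR(X^\omega)=\omega$;
\item some c.c.c.\ poset forces that $X$ has a countable network;
\item some c.c.c.\ poset forces that $X$ is the union of countably many
0-dimensional subspaces of countable weight.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3)\Rightarrow(2)$. Countable bases of the subspaces together form a network of
$X$.

$(2)\Rightarrow(1)$. Let $Y\subset X^\omega$ be weakly separated by basic open
sets $W_y$. In the extension $X$, and hence $X^\omega$, has a countable network.
Choose members $N_y$ of the latter network with $y\in N_y\subset W_y$. The map
$y\mapsto N_y$ is one-to-one, so $Y$ is countable in the extension. As $\omega_1$
is preserved, $Y$ was countable to begin with.

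$(1)\Rightarrow(3)$. We may assume that $X\ne\emptyset$. Let $P$ consist of all
finite sequences
\[
p=\bigl\langle\seq{a_i,b_i,U_i,V_i}:i<m\bigr\rangle
\]
such that
\begin{enumerate}
\item[(i)] $U_i$ and $V_i$ are disjoint open subsets of $X$, and $a_i\subset U_i$
and $b_i\subset V_i$ are finite;
\item[(ii)] $a_i\cup b_i\subset a_j\cup b_j$ for $i<j<m$.
\end{enumerate}
Any of these sets may be empty. A superscript will indicate the condition to which
an object belongs. Put $q\le p$ if $m^q\ge m^p$ and, for all $i<m^p$,
\[
a^p_i\subset a^q_i,\qquad b^p_i\subset b^q_i,\qquad
U^q_i\subset U^p_i,\qquad V^q_i\subset V^p_i.
\]

\begin{lemma}\label{lm:ccc}
$P$ is c.c.c.
\end{lemma}

\begin{proof}
Let $S\subset P$ be uncountable. We may assume that the length $m$ and the sizes
$k_i=|a_i|$, $l_i=|b_i|$ are the same for all members of $S$. Let
$k=\sum_{i<m}(k_i+l_i)$. For $p\in S$, listing the sets
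$a^p_0,b^p_0,a^p_1,b^p_1,\dots$ one after another gives a point $x_p$ of the open
set
\[
W_p=\prod_{i<m}\bigl((U^p_i)^{k_i}\times(V^p_i)^{l_i}\bigr)\subset X^k.
\]
There are distinct $p,q\in S$ with $x_p\in W_q$ and $x_q\in W_p$. Otherwise the
points $x_p$ would be distinct and would form an uncountable weakly separated
subspace of $X^k$, which embeds in $X^\omega$. For these $p$ and $q$ the sequence
\[
\bigl\langle\seq{a^p_i\cup a^q_i,\ b^p_i\cup b^q_i,\
U^p_i\cap U^q_i,\ V^p_i\cap V^q_i}:i<m\bigr\rangle
\]
satisfies (i). It satisfies (ii) because $p$ and $q$ do, so it is a common
extension of $p$ and $q$.
\end{proof}

\begin{lemma}\label{lm:dense}
If $W$ is open, $x\in W$ and $n<\omega$, then
\[
D(x,W,n)=\{q\in P: x\in a^q_i\text{ and }U^q_i\subset W
\text{ for some $i$ with }n\le i<m^q\}
\]
is dense in $P$.
\end{lemma}

\begin{proof}
Given $p\in P$, let $b=\bigcup_{i<m^p}(a^p_i\cup b^p_i)\setminus\{x\}$. Since $X$
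is Hausdorff and $b$ is finite, there are disjoint open sets $U$ and $V$ with
$x\in U\subset W$ and $b\subset V$. Append $n+1$ copies of $\seq{\{x\},b,U,V}$ to
$p$.
\end{proof}

Fix a base $\mathcal B$ of $X$, and let $G\subset P$ be a filter that meets
$D(x,W,n)$ whenever $x\in W\in\mathcal B$ and $n<\omega$; a generic filter does
so. In particular, $G$ contains arbitrarily long conditions. For $i<\omega$ let
\[
A_i=\bigcup_{p\in G,\ i<m^p}a^p_i,\qquad
B_i=\bigcup_{p\in G,\ i<m^p}b^p_i,\qquad F_i=A_i\cup B_i.
\]

\begin{lemma}\label{lm:base}
$X=\bigcup_{n<\omega}F_n$, and $\{A_i\cap F_n:n\le i<\omega\}$ is a base of $F_n$
consisting of relatively clopen sets.
\end{lemma}

\begin{proof}
If $p,q\in G$ both have length greater than $i$, and $r$ extends both, then
$a^q_i\subset a^r_i\subset U^r_i\subset U^p_i$, and likewise $b^q_i\subset V^p_i$.
Hence
\begin{equation}\tag{$\dagger$}
A_i\subset U^p_i\quad\text{and}\quad B_i\subset V^p_i
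\qquad\text{whenever $p\in G$ and $i<m^p$.}
\end{equation}
As $U^p_i$ and $V^p_i$ are disjoint open sets, $A_i$ is clopen in $F_i$. If
$n\le i$, then every member of $G$ has an extension in $G$ of length greater than
$i$, so (ii) gives $F_n\subset F_i$. Thus $A_i\cap F_n$ is clopen in $F_n$.

Now let $x\in W\in\mathcal B$ and $n<\omega$. Since $G$ meets $D(x,W,n)$, by
$(\dagger)$ there is $i\ge n$ with $x\in A_i\subset W$. This shows both that the
sets $F_i$ cover $X$ and that the given family is a base of $F_n$.
\end{proof}

By lemmas \ref{lm:ccc} and \ref{lm:base}, $P$ witnesses (3).
\end{proof}

The filter $G$ had to meet at most $|X|+|\mathcal B|+\omega$ dense sets, and
0-dimensional Hausdorff spaces of countable weight are separable and metrizable.
So we also recover \cite[corollary 2.5]{JSS2}.

\begin{corollary}
Assume $MA_\kappa$, and let $X$ be a Hausdorff space whose size and weight are at
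most $\kappa$. If $\RR(X^\omega)=\omega$, then $X$ is the union of an increasing
sequence of 0-dimensional separable metrizable subspaces. In particular,
$\RR(X^\omega)=\omega$ if and only if $\nw(X)=\omega$.
\end{corollary}

\section{Sharpness of the separation assumption}\label{sc:sharp}

We used the Hausdorff property only in lemma \ref{lm:dense}, and it matters only
for statement (3).

\begin{proposition}
Statements $(1)$ and $(2)$ of theorem \ref{tm:main} are equivalent for all
topological spaces. There is a $T_1$ space that satisfies both of them but not
$(3)$.
\end{proposition}

\begin{proof}
The proof of $(2)\Rightarrow(1)$ used no separation axiom. For the converse,
delete the sets $b_i$ and $V_i$, and clause (ii), from the definition of $P$. The
proofs of lemma \ref{lm:ccc} and of $A_i\subset U^p_i$ in $(\dagger)$ still apply.
If $W$ is open and $x\in W$, then $\seq{\{x\},W}$ can be appended to any
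condition. Hence $\{A_i:i<\omega\}$ is forced to be a network.

Next, give an uncountable set $X$ of reals the co-finite topology. The traces of
the rational intervals form a countable network, so (1) and (2) hold. In any
extension all 0-dimensional subspaces of $X$ are finite, because the infinite ones
are connected and $T_1$. So (3) fails.
\end{proof}

This corrects a side remark at the start of section 3 of the arXiv version of
\cite{JSS2}, where the co-finite topology is offered as a counterexample to
$(1)\Rightarrow(2)$. The implication that it refutes is $(1)\Rightarrow(3)$.

\end{document}
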